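\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,times}
\usepackage[margin=0.8in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROP}[THEOREM]{Proposition}
\theoremstyle{remark}
\newtheorem{REMARK}[THEOREM]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\barX}{\overline{X}}
\newcommand{\barm}{\overline{m}}
\newcommand{\baru}{\overline{u}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Alignment from Local Communication]{Emergence of Alignment from Local Communication \\ for Cucker--Smale Flocks with Dispersed Velocities}
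\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that purely local communication aligns a Cucker--Smale flock on $\T^n$, in every dimension, whenever the initial velocities are dispersed and the coupling is \emph{weak}. No connectivity, lower bound on the density, or noise is assumed. In particular, every smooth compactly supported kinetic datum aligns exponentially fast once the range of a kernel of given amplitude is short enough. The main theorem allows measure-valued data. It shows that $N$ independently sampled agents align with overwhelming probability for all couplings $N^{-1/2+\delta}\le\kappa\le\kappa_0$, and for $n\ge3$ it applies to the Lagrangian flow issued from generic hydrodynamic data. We also identify the limiting flow map to leading order and show that the limiting density is nearly uniform. The restriction on the coupling cannot be dropped: there are smooth data that align at every sufficiently weak coupling and at no sufficiently strong one.
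\end{abstract}

\maketitle

\section{The Cucker--Smale System with Local Communication and its Long-Time Dynamics}

We study the Cucker--Smale model \cite{CS} on $\T^n=\R^n/2\pi\Z^n$, in its kinetic form \cite{HT}:
\begin{equation}\label{e:m}
\left\{
\begin{split}
&\partial_t f+v\cdot\nabla_x f+\kappa\diver_v\Big(f\int\phi(x-y)(w-v)\dd f(y,w,t)\Big)=0,\\
& f(\cdot,\cdot,0)=f_0 .
\end{split}\right.
\end{equation}
Here $f$ is the distribution of positions and velocities, $\phi$ is the communication kernel, and $\kappa>0$ is the coupling strength. The Lebesgue measure $\mathrm{d}x$ on $\T^n$ is normalized to have mass one.

Two assumptions are in force throughout. The kernel is smooth, even and nonnegative, with $\int\phi\dd x=1$; its support may be arbitrarily small. The datum $f_0$ is a probability measure on $\Omega_1=\T^n\times\{|v|\le1\}$. Any compactly supported datum is brought to this form by a change of units.

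The solution is unique and global \cite{HL,EA}. It is the image of $f_0$ under the Lagrangian flow
\begin{equation}\label{e:Lag}
\dot X=V,\qquad \dot V=\kappa\int\phi(X-X')(V'-V)\dd f_0',\qquad (X,V)|_{t=0}=(x,v),
\end{equation}
where primes refer to the label of integration. Empirical measures $f_0$ give the discrete Cucker--Smale system. Monokinetic measures $f_0=\rho_0\dd x\otimes\delta_{u_0(x)}$ give the pressureless Euler Alignment system, for as long as trajectories do not cross.

\subsection{Features of the System}

\subsubsection{Alignment and Connectivity}
The mean velocity $\baru=\int v\dd f_0$ is conserved, and \emph{alignment} means that $V\to\baru$. For heavy-tailed kernels on $\R^n$ and positive kernels on $\T^n$ it always occurs \cite{CS,HL,CFRT}. Whether it emerges from \emph{local} communication is a basic question of the subject \cite{Tadmor,EA}. On the circle the answer is affirmative, by work of Dietert and Shvydkoy \cite{DS}. For $n\ge2$ there are \emph{locked states}, in which groups of agents travel at different velocities and never come within range of each other.

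The multi-dimensional results known to us exclude such states in one of three ways. The first is to assume that the flock stays connected, for instance through a lower bound on the density that holds for all time \cite{ST,Tadmor,EA}. The second, due to Morales, Peszek and Tadmor \cite{MPT}, is to start from a chain-connected flock and to take $\kappa$ so large that the velocities align before the chain can break. The results of \cite{CLG} on Vicsek-type models with uniformly distributed positions also rest on initial connectivity. The third is to add noise \cite{Shypo}. Without these devices little is known. Shvydkoy \cite{Sgen} conjectured that almost every solution of the discrete system aligns, and proved that almost surely at least two agents do.

\subsubsection{The Limiting Trajectory Map}
When alignment is exponentially fast, the limits
\[
\barX=\lim_{t\to\infty}\big(X(t)-t\baru\big),\qquad \barm=\barX_\sharp f_0
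\]
exist, and $\barm$ is the final shape of the flock. Lear, Leslie, Shvydkoy and Tadmor \cite{LLST} described $\barm$ and its singular part through the derivative of $\barX$, for unidirectional Euler flows. They assume a heavy tail, and they point out how much remains open about the occurrence of alignment without one. They also record that for $\phi\equiv1$ the limit is explicit:
\begin{equation}\label{e:const}
\barX=x+(v-\baru)/\kappa .
\end{equation}
We will show that at weak coupling every kernel behaves, to leading order, like the constant one.

\subsubsection{Cooling, Mixing, and the Quantity $Z$}
Take $\baru=0$. A spatially homogeneous solution feels only the mean of $\phi$. It cools according to $V=e^{-\kappa t}v$, and each agent comes to rest at the point
\[
Z=X+V/\kappa ,
\]
which is a constant of its motion. If $\kappa$ is small and the velocities are dispersed, then free transport homogenizes an arbitrary density long before it cools. This suggests that $Z$ is nearly conserved for general data.

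The difficulty is that cooling switches the mixing off. By the time $t\sim\kappa^{-1}\log\kappa^{-1}$ the speeds are comparable to $\kappa$, and the interaction is no longer a perturbation. Meanwhile the initial inhomogeneity survives as fine oscillations in $v$, which the nonlinearity can turn back into density fluctuations. These are the \emph{echoes} of plasma physics. We must show that they do not gather the flock into a locked state as it freezes.

\subsection{Statement of Results}
Let $\hat\phi_k$ be the Fourier coefficients of $\phi$, and put
\[
\mu=1-\sup_{k\ne0}\hat\phi_k\in(0,1],\qquad \jb{\xi}=1+|\xi|,\qquad \hat f_0(m,\xi)=\int e^{-i(m\cdot x+\xi\cdot v)}\dd f_0 .
\]
We regard $X-x$ as $\R^n$-valued, and write $\cW_2$ for the quadratic Wasserstein distance on $\T^n$. We say that a solution \emph{flocks with error $\varepsilon$} if $X(t)-t\baru\to\barX$ in $C^1(\Omega_1)$ and
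\begin{align}
\|V(t)-\baru\|_{L^\infty(\Omega_1)}&\le 20\,e^{-\kappa\mu t/2},\qquad t\ge0,\label{e:F1}\\
\|\kappa(\barX-x)-(v-\baru)\|_{C^1(\Omega_1)}&\le\varepsilon,\label{e:F2}\\
\cW_2(\barm,\mathrm{d}x)&\le\varepsilon.\label{e:F3}
\end{align}
The alignment in \eqref{e:F1} is exact. The error measures only the deviation from \eqref{e:const} and from the uniform profile.

\begin{THEOREM}[Weak coupling]\label{t:main}
Let $n\ge1$, $a>1$, $b\ge0$ and $A\ge1$. There are $\kappa_0,c,C>0$, depending only on $n,\phi,a,b,A$, with the following property. If $0<\kappa\le\kappa_0$ and
\begin{equation}\label{e:H}
|\hat f_0(m,\xi)|\le A\,(1+|m|+\kappa|\xi|)^b\,\jb{\xi}^{-a},\qquad m\in\Z^n,\ \xi\in\R^n,
\end{equation}
then the solution of \eqref{e:m} flocks with error $C\kappa^c$.
\end{THEOREM}

We call $f_0$ \emph{dispersed} if it satisfies \eqref{e:H} with $\kappa=0$, for some $a>1$, $b$ and $A$. Such a datum aligns for all sufficiently small $\kappa$. The condition places no restriction on the spatial density. For example, $f_0=\mathrm{d}m_0(x)\,g(x,v)\dd v$ is dispersed for every measure $m_0$, provided $\int\|g(x,\cdot)\|_{W^{2,1}}\dd m_0<\infty$.

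Our second theorem shows that a short range is by itself enough. It does not follow from the first, because the kernel now varies.

\begin{THEOREM}[Short range]\label{t:short}
Let $f_0\in C^\infty(\T^n\times\R^n)$ be a probability density supported in $\Omega_1$. Let $\Phi\in C_c^\infty(\R^n)$ be even, nonnegative and not identically zero, and let $\delta>0$. There are $R_0,C>0$ such that, if
\[
\kappa\phi(x)=\lambda\,\Phi(x/R),\qquad 0<R\le R_0,\qquad 0<\lambda\le R^{\delta-n},
\]
then the solution of \eqref{e:m} flocks with error $C\kappa^{1/3}$. Moreover, $\barm$ has a density $\overline\rho$, and $\|\overline\rho-1\|_{L^\infty}\le C\kappa^{1/3}$.
\end{THEOREM}

The term $\kappa|\xi|$ in \eqref{e:H} allows atomic data. Theorem \ref{t:main} therefore applies directly to the discrete system
\begin{equation}\label{e:CS}
\dot x_i=v_i,\qquad \dot v_i=\frac{\kappa}{N}\sum_{j=1}^N\phi(x_i-x_j)(v_j-v_i).
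\end{equation}

\begin{THEOREM}[Random agents]\label{t:agents}
Let $f_0$ be dispersed and $0<\delta<\frac12$. Sample the initial data of \eqref{e:CS} independently from $f_0$. There are $\kappa_0,c,C>0$, independent of $N$, such that with probability at least $1-CN^{3n}e^{-N^\delta/4}$ the solution flocks with error $C\kappa^c$ for every $\kappa\in[N^{\delta-1/2},\kappa_0]$.
\end{THEOREM}

For hydrodynamic data we also obtain information on the Lebesgue decomposition of $\barm$.

\begin{THEOREM}[Hydrodynamic data]\label{t:hydro}
Let $f_0=\rho_0\dd x\otimes\delta_{u_0(x)}$, with $\rho_0$ and $u_0$ smooth. Assume either that $\det\nabla u_0\ne0$ on $\supp\rho_0$, or that $n\ge3$ and $u_0$ belongs to the open dense set $\mathcal G\subset C^\infty(\T^n;\R^n)$ defined in Section \ref{ss:hydro}. Then for all small $\kappa$ the solution of \eqref{e:Lag} flocks with error $C\kappa^c$. The singular part of $\barm$ has mass at most
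\[
\int_{\{|\det\nabla u_0|\le C\kappa^c\}}\rho_0\dd x,
\]
and $\barm\to\mathrm{d}x$ in total variation as $\kappa\to0$.
\end{THEOREM}

Finally, neither the weakness of the coupling nor the dispersion of velocities can simply be omitted.

\begin{PROP}\label{p:locked}
Let $n\ge2$, $\phi(0)>0$ and $\supp\phi\subset\{|x|\le1\}$. There is a smooth density $f_0$ that aligns for all sufficiently small $\kappa$ and fails to align for all sufficiently large $\kappa$. There are also measures $f_0$ that align for no $\kappa$.
\end{PROP}

\begin{REMARK}[Scope]
Theorem \ref{t:agents} is a high-probability form of generic alignment for large flocks. It makes no almost-everywhere claim for fixed $N$. In Theorem \ref{t:hydro} the trajectories cross, so the solution is the Lagrangian continuation of the Euler Alignment flow (cf.\ \cite{CCT}), rather than a classical or sticky solution. We do not cover general velocity fields with folds when $n=2$. Nor do we decide whether flocks without vacuum align at intermediate couplings.
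\end{REMARK}

\begin{REMARK}[Comparison with Landau damping]
We borrow the free-transport frame and the Volterra equation for the density from the theory of Landau damping \cite{MV,BMM,FR}. Velocity rescalings for flocking models appear in \cite{RT}. In the Kuramoto model, the same phase mixing \emph{prevents} synchronization at weak coupling \cite{FGG}.

Our situation differs from these in two respects. The datum is a measure with very little regularity, and the effective coupling grows without bound. What compensates is that each agent travels only a distance of order $1/\kappa$. An echo is weak unless its delay is comparable to the remaining distance, and near the end of the journey distinct low modes cannot resonate. This is the content of Lemma \ref{l:echo}.
\end{REMARK}

\subsection{Outline}
In Section \ref{s:frame} we pass to variables adapted to the cooling and reduce flocking to the smallness of one time integral. Section \ref{s:mix} bounds this integral for measure-valued data and proves Theorem \ref{t:main}. Section \ref{s:short} gives a second bound, uniform in the kernel, which yields Theorem \ref{t:short}. The remaining statements are proved in Section \ref{s:appl}.

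\section{Flocking Estimates in the Cooling Frame}\label{s:frame}

\subsection{Lagrangian Formulation}
A Galilean transformation does not change $|\hat f_0|$. We may therefore assume that $\baru=0$ and that $|v|\le2$ on $\supp f_0$. We solve \eqref{e:Lag} for all labels in $\Omega=\T^n\times\{|v|\le3\}$. The flow is smooth in the label, and $|V|\le3$ on $\Omega$ by the maximum principle. We write $\E$ for integration against $f_0$. Set
\[
T=1/\kappa,\qquad \tau=Te^{-\kappa t},\qquad s=T-\tau\in[0,T),\qquad W=e^{\kappa t}V,
\]
and use $s$ as the time variable. Then $Z=X+\tau W$, and \eqref{e:Lag} becomes
\begin{equation}\label{e:XWZ}
\partial_sX=W,\qquad \partial_sW=\tau^{-1}F(s,X,W),\qquad \partial_sZ=F(s,X,W).
\end{equation}
Here, with $\psi(s,y)=\E\,\phi(y-X)$ and $J(s,y)=\E\,\phi(y-X)W$,
\begin{equation}\label{e:force}
F(s,y,w)=J(s,y)-(\psi(s,y)-1)w=\sum_{l\ne0}\hat\phi_l\,\big(\hat\jmath_l(s)-\hat\rho_l(s)w\big)e^{il\cdot y},
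\end{equation}
where $\hat\rho_l=\E\,e^{-il\cdot X}$ and $\hat\jmath_l=\E\,We^{-il\cdot X}$. The zero mode is absent because $\E W=0$. We measure the force by
\[
\cE(s)=\|\psi(s)-1\|_{C^1}+\|J(s)\|_{C^1},\qquad e_k(s)=|\hat\rho_k(s)|+|\hat\jmath_k(s)|.
\]

From now on $T\ge8$, and $S\in[1,T^{1/3}]$ denotes the length of an initial layer. On $[0,S]$ we have $|W|\le 3T/\tau\le4$. Since $\partial_s\log(1+|W|)\le\cE/\tau$, it follows that
\begin{equation}\label{e:Wbd}
|W(s)|\le5\ \text{ on }\Omega,\qquad\text{as long as}\quad\int_S^s\frac{\cE(\sigma)}{T-\sigma}\dd\sigma\le\frac16 .
\end{equation}

\subsection{A Criterion for Flocking}

\begin{PROP}\label{p:crit}
Let $1\le M\le T^{1/3}$, and let $\tau_0>0$ satisfy $\gamma:=\tau_0\,\mu^{-2}\|\phi\|_{C^1}^2\le\frac1{200}$. Assume that
\begin{equation}\label{e:crit}
\sup_{[0,S]}\cE\le M,\qquad \int_S^{T-\tau_0}\cE\dd s\le\tau_0^2,\qquad \cW_2\big(Z(S)_\sharp f_0,\mathrm{d}x\big)\le\tau_0 .
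\end{equation}
Then the solution flocks with error $C(MT^{-1/3}+\gamma)$, where $C$ depends only on $n$. The bounds \eqref{e:F1} and \eqref{e:F2} hold on all of $\Omega$.
\end{PROP}

\begin{proof}
Note that $\tau_0\le\gamma$, since $\|\phi\|_{L^\infty}\ge1\ge\mu$. Let $s_0=T-\tau_0$, and let $t_0$ be the corresponding value of $t$. By \eqref{e:Wbd}, $|V|\le5e^{-\kappa t}$ for $t\le t_0$.

\textbf{Step 1}: \textit{Alignment}. For $t\ge t_0$ put $\theta=\kappa(t-t_0)$ and $U=V/\kappa$, so that
\[
\partial_\theta X=U,\qquad \partial_\theta U=\E'\phi(X-X')U'-\psi(X)U,\qquad |U|\le5\tau_0\ \text{ at }\theta=0 .
\]
After enlarging the probability space, choose $Y$ uniformly distributed on $\T^n$ and within $\tau_0$ of $Z(S)$ in $L^2$. Let $d(\theta)$ be the $L^2$ distance from $X$ to $Y$. By \eqref{e:XWZ}, $|X(s_0)-Z(S)|\le5\tau_0+6\tau_0^2$, so $d(0)\le12\tau_0$.

The functions $e^{ik\cdot Y}$ are orthonormal and $\E U=0$. Bessel's inequality gives
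\[
\E\E'\phi(Y-Y')\,U\cdot U'=\sum_{k\ne0}\hat\phi_k\,|\E\,Ue^{-ik\cdot Y}|^2\le(1-\mu)\|U\|_{L^2}^2 .
\]
Replacing $Y,Y'$ by $X,X'$ changes the left side by at most $2d\,\|\nabla\phi\|_{L^\infty}\|U\|_{L^2}^2$. Also, $|\psi-1|\le d\,\|\nabla\phi\|_{L^\infty}$ everywhere. Therefore
\[
\tfrac12\partial_\theta\|U\|_{L^2}^2\le-\big(\mu-3d\,\|\nabla\phi\|_{L^\infty}\big)\|U\|_{L^2}^2 .
\]
As long as $3d\|\nabla\phi\|_{L^\infty}\le\mu/2$, we obtain
\[
\|U\|_{L^2}\le5\tau_0e^{-\mu\theta/2},\qquad d\le22\tau_0/\mu,\qquad 3d\,\|\nabla\phi\|_{L^\infty}\le66\gamma\mu<\mu/2 .
\]
Hence these bounds hold for all $\theta$. In particular $|\psi-1|\le22\gamma\le\frac16$.

At each label we now have $\partial_\theta|U|\le-\frac56|U|+\|\phi\|_{L^\infty}\|U\|_{L^2}$, and so
\begin{equation}\label{e:Uinf}
|U|\le20\,\tau_0\|\phi\|_{L^\infty}e^{-\mu\theta/2}.
\end{equation}
Since $\kappa\tau_0=e^{-\kappa t_0}$ and $\|\phi\|_{L^\infty}\le\tau_0^{-1/2}\le e^{\kappa t_0/2}$, this proves \eqref{e:F1}. Letting $\theta\to\infty$ in the bound on $d$ proves \eqref{e:F3}.

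\textbf{Step 2}: \textit{The Limiting Map}. We have $Z(0)=x+Tv$, and $Z\to\barX$ as $t\to\infty$. By Step 1 and \eqref{e:crit}, $|\barX-Z(0)|\le CMS$. It remains to estimate the total change of $DZ$, where $D=\nabla_{(x,v)}$. Below, $DF$ denotes the derivative of $F(s,X,W)$ with respect to the label. Thus $|DF|\le C\cE(|DX|+|DW|)$ for $s\le s_0$.

On $[0,S]$, the quantity $y=|DX|+S|DW|$ satisfies $y'\le(S^{-1}+CMS/T)\,y$. Since $MS^2\le T$, we get $y\le CS$. So $DZ$ changes by at most $CMS^2\le CMT^{2/3}$.

On $[S,s_0]$, the quantity $y=|DZ|+\tau|DW|$ dominates $|DX|$ and satisfies $y'\le2|DF|\le C\cE y/\tau_0$. Hence $y\le CT$, and $DZ$ changes by at most $CT\tau_0$.

For $t\ge t_0$,
\[
\partial_\theta DU=-\psi\,DU+\mathcal B\,DX,\qquad \partial_\theta DZ=(1-\psi)\,DU+\mathcal B\,DX,
\]
where $\mathcal B=\E'(U'-U)\otimes\nabla\phi(X-X')$. By \eqref{e:Uinf}, $|\mathcal B|\le40\gamma\mu^2e^{-\mu\theta/2}$. The inequality
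\[
\partial_\theta\big(|DX|+2|DU|\big)\le-\tfrac23|DU|+2|\mathcal B||DX|
\]
gives $|DX|+\int_0^\infty|DU|\dd\theta\le CT$. So $DZ$ changes by at most $CT\gamma$. The equation for $DU$ shows that it decays exponentially, uniformly on $\Omega$, and hence $X\to\barX$ in $C^1$. Adding the three contributions and multiplying by $\kappa$ gives \eqref{e:F2}.
\end{proof}

\subsection{The Equation for the Fourier Modes}
Define
\[
H(s;m,\xi)=\E\,e^{-i(m\cdot(X-sW)+\xi\cdot W)} .
\]
Then $H(0)=\hat f_0$, $\hat\rho_k(s)=H(s;k,ks)$ and $\hat\jmath_k(s)=i\nabla_\xi H(s;k,ks)$. By \eqref{e:XWZ} and \eqref{e:force},
\begin{equation}\label{e:dH}
\partial_sH(s;m,\xi)=-i\,\frac{\xi-ms}{T-s}\cdot\sum_{l\ne0}\hat\phi_l\,\big(\hat\jmath_l-i\hat\rho_l\nabla_\xi\big)H(s;m-l,\xi-ls).
\end{equation}
For a function $G(m,\xi)$, write $[G]=|G|+|\nabla_\xi G|+|\nabla^2_\xi G|$. We integrate \eqref{e:dH} and its $\xi$-gradient from time $S$ to time $s$, and evaluate at $(m,\xi)=(k,ks)$. This gives the Volterra inequality
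\begin{equation}\label{e:Volt}
e_k(s)\le[H](S;k,ks)+C\int_S^s\frac{1+|k|(s-\sigma)}{T-\sigma}\sum_{l\ne0}|\hat\phi_l|\,e_l(\sigma)\,[H](\sigma;k-l,ks-l\sigma)\dd\sigma .
\end{equation}

As long as $|W|\le5$, the function $H(s;m,\cdot)$ is the Fourier transform of a measure supported in a fixed ball. Its derivatives are then its convolutions with fixed Schwartz functions. Hence there is a rapidly decreasing function $\varpi\ge0$ such that
\begin{equation}\label{e:band}
[G](m,\xi)\le\int\varpi(\zeta)\,|G(m,\xi-\zeta)|\dd\zeta\qquad\text{for } G=H(s)\text{ and for }G=H(s)-H(S).
\end{equation}

\section{Phase Mixing for Measure-Valued Solutions}\label{s:mix}

In this section we assume \eqref{e:H}. Decreasing $a$ if necessary, we take $a<2$, and we put $a'=(1+a)/2$. Constants depend only on $n,\phi,a,b,A$.

\subsection{The Initial Layer}

\begin{LEMMA}\label{l:layer}
There are $\nu\in(0,\frac13]$ and $b'\ge0$ such that, for $S=T^\nu$,
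\begin{equation}\label{e:HS}
[H](S;m,\xi)\le C\,(1+|m|+\kappa|\xi|)^{b'}\jb{\xi}^{-a'} .
\end{equation}
\end{LEMMA}

\begin{proof}
Fix an integer $r>2n+a+b$. On $[0,S]$, all derivatives of $F$ in $(y,w)$ are bounded for $|w|\le4$. Write the first two equations of \eqref{e:XWZ} for the unknowns $(X,SW)$ and the time $s/S\in[0,1]$. Since $S^2\le\tau$, the derivatives of orders $1,\dots,r$ of the resulting vector field are bounded. So are those of its flow with respect to $(x,Sv)$. Thus $\|F(s,X,W)\|_{C^r(\Omega)}\le CS^r$, and the two functions
\[
P=X(S)-SW(S)-x=-\int_0^S\frac{sF}{\tau}\dd s,\qquad Q=W(S)-v=\int_0^S\frac{F}{\tau}\dd s
\]
have $C^r(\Omega)$ norms at most $C\kappa S^{r+2}$.

Let $\chi(v)$ be a smooth cutoff supported in $|v|<3$ and equal to one for $|v|\le2$. Then
\[
H(S;m,\xi)=\int e^{-i(m\cdot x+\xi\cdot v)}\mathcal A\dd f_0,\qquad \mathcal A=\chi\, e^{-i(m\cdot P+\xi\cdot Q)} .
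\]
Expand $\mathcal A$ in Fourier modes $(m',\xi')$. The coefficients are bounded by $C\|\mathcal A\|_{C^r}(1+|m'|+|\xi'|)^{-r}$. A shift by $(m',\xi')$ increases the right side of \eqref{e:H} by a factor of at most $(1+|m'|+|\xi'|)^{a+b}$. Therefore
\[
|H(S;m,\xi)|\le C\big(1+\kappa S^{r+2}(|m|+|\xi|)\big)^r(1+|m|+\kappa|\xi|)^b\jb{\xi}^{-a}.
\]
Choose $\nu$ so that $S^{r+2}=T^{(a-a')/(2r)}$, which is at most $T^{1/2}$. If $|\xi|\le T^{1/2}$, the first factor is at most $C(1+|m|)^r$. Otherwise it is at most $|\xi|^{a-a'}(1+|m|+\kappa|\xi|)^r$. With $b'=b+r$, the bound \eqref{e:HS} follows from \eqref{e:band}.
\end{proof}

\subsection{The Echo Kernel}
Replacing $H(\sigma)$ by $H(S)$ in \eqref{e:Volt} leads to kernels of the form
\begin{equation}\label{e:K}
\cK(s,\sigma)=\frac{1+s-\sigma}{T-\sigma}\sum_{k,l\ne0}c_{kl}\,\jb{ks-l\sigma}^{-a'},\qquad c_{kl}\ge0,\quad\sum c_{kl}<\infty .
\end{equation}
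These are not small as $T\to\infty$. Nevertheless their resolvents are uniformly bounded.

\begin{LEMMA}\label{l:echo}
There are $L,\Gamma,T_0\ge1$, depending only on $a'$ and $(c_{kl})$, with the following property. Let $T\ge T_0$ and $S\le s_1\le T-L$. Suppose that nonnegative integrable functions $\eta,\eta_*$ satisfy
\[
\eta(s)\le\eta_*(s)+\int_S^s(\cK+\cK')(s,\sigma)\,\eta(\sigma)\dd\sigma\qquad\text{on }[S,s_1],
\]
where $\cK'\ge0$ and $\sup_\sigma\int_\sigma^{s_1}\cK'(s,\sigma)\dd s\le\frac14$. Then $\int_S^{s_1}\eta\le\Gamma\int_S^{s_1}\eta_*$.
\end{LEMMA}

\begin{proof}
For $\sigma\le T-L$ and $\sigma\le s'\le T$, put
\[
I_{kl}=\int_\sigma^{s'}\frac{1+s-\sigma}{T-\sigma}\,\jb{ks-l\sigma}^{-a'}\dd s .
\]
The fraction is at most $2$, and $a'>1$. So $I_{kl}\le C$, uniformly in all parameters. We claim that, for suitable $L$, $T_0$ and an integer $N_0$,
\begin{equation}\label{e:diag}
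\sum c_{kl}I_{kl}\le\tfrac14\qquad\text{whenever}\quad s'-\sigma\le T/N_0 .
\end{equation}
Choose $K$ so that the terms with $|k|+|l|>K$ contribute at most $\frac18$. For each of the finitely many remaining terms there are three cases.
\begin{itemize}
\item If $T-\sigma\ge T/(2K)$, then $I_{kl}\le CK(T^{-1}+N_0^{-1})$.
\item If $T-\sigma<T/(2K)$ and $k\ne l$, then $|ks-l\sigma|\ge|k-l|T-K(T-\sigma)\ge T/2$. Hence $I_{kl}\le CT^{1-a'}$.
\item If $k=l$, then $I_{kl}\le(T-\sigma)^{-1}\int_0^{T-\sigma}(1+u)^{1-a'}\dd u\le CL^{1-a'}$.
\end{itemize}
Taking $N_0$, $T_0$ and $L$ large proves \eqref{e:diag}.

Now divide $[S,s_1]$ into $N_0$ equal intervals, and let $y_j$ be the integral of $\eta$ over the $j$-th one. By Fubini's theorem,
\[
y_j\le\int_S^{s_1}\eta_*+\tfrac12y_j+C\sum_{i<j}y_i .
\]
Since $N_0$ does not depend on $T$, the conclusion follows by induction on $j$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
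Let $S=T^\nu$ be as in Lemma \ref{l:layer}, and set
\[
\beta=\tfrac14\nu(a'-1),\qquad q=\max\{b',2/\beta\},\qquad \eta(s)=\sum_{k\ne0}|k|^{q+n+1}|\hat\phi_k|\,e_k(s).
\]
The function $\eta$ is continuous, and $\cE\le C\eta$. Let $L$ be given by Lemma \ref{l:echo} for the coefficients $c_{kl}$ in Step 2 below; these do not depend on $L$ or $T$. Let $s_1\le T-L$ be maximal such that
\begin{equation}\label{e:boot}
\int_S^{s_1}\eta\dd s\le T^{-3\beta}.
\end{equation}
For large $T$, \eqref{e:Wbd} gives $|W|\le5$ up to time $s_1$. We will show that $s_1=T-L$, and then treat the remaining interval.

\textbf{Step 1}: \textit{The Profile is Almost Frozen}. For $S\le s\le s_1$ define
\[
\cD_s(k,m,\xi)=|k|+|m|+\frac{|\xi-mT|}{T-s},\qquad
\|G\|_s=\sup_{k\ne0,\,m,\,\xi}\ \cD_s(k,m,\xi)^{-q}\int_0^{T-s}|G(m,\xi-ku)|\dd u,
\]
with $k,m\in\Z^n$. The norm $\|G\|_s$ is nonincreasing in $s$. Since $T-s\ge1$, a shift of $\xi$ by $\zeta$ changes $\cD_s$ by a factor of at most $\jb\zeta$. Hence $\|[G]\|_s\le C\|G\|_s$ for the functions $G$ in \eqref{e:band}. For $0\le u\le T$ we have $1+|m|+\kappa|\xi-ku|\le2\cD_s$, so \eqref{e:HS} gives $\|H(S)\|_s\le C$.

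Put $\widetilde H(s)=H(s)-H(S)$. We claim that
\begin{equation}\label{e:frozen}
\|\widetilde H(s)\|_s\le CT^{-2\beta},\qquad S\le s\le s_1 .
\end{equation}
Fix $(k,m,\xi)$ and write $\cD=\cD_s(k,m,\xi)$. If $\cD\ge T^\beta$, the trivial bound $|\widetilde H|\le2$ shows that this triple contributes at most $2T^{1-\beta q}\le2/T$. If $\cD<T^\beta$, we use \eqref{e:dH}. For $S\le\sigma\le s$, $0\le u\le T-s$ and $l\ne0$,
\[
\frac{|\xi-ku-m\sigma|}{T-\sigma}\le\cD<T^\beta,\qquad \cD_\sigma(k,m-l,\xi-l\sigma)\le\cD+2|l|\le3|l|\,\cD .
\]
Integrating \eqref{e:dH} in $\sigma$ and $u$, and combining the two cases, we find
\[
\|\widetilde H(s)\|_s\le\frac2T+CT^\beta\int_S^s\eta(\sigma)\big(1+\|\widetilde H(\sigma)\|_\sigma\big)\dd\sigma .
\]
The left side is at most $2T$ a priori. Taking the supremum in $s$ and using \eqref{e:boot} proves \eqref{e:frozen} for large $T$.

\textbf{Step 2}: \textit{Closing the Bootstrap}. Multiply \eqref{e:Volt} by $|k|^{q+n+1}|\hat\phi_k|$ and sum over $k\ne0$. Use $|\hat\phi_l|e_l\le|l|^{-q-n-1}\eta$ and $[H](\sigma)\le[H](S)+[\widetilde H](\sigma)$. We obtain an inequality of the form in Lemma \ref{l:echo}, whose three parts we now estimate.

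By \eqref{e:HS} and the smoothness of $\phi$, the source satisfies $\eta_*(s)\le Cs^{-a'}$. Its integral is at most $CS^{1-a'}=CT^{-4\beta}$.

Again by \eqref{e:HS}, $[H](S;k-l,ks-l\sigma)\le C(|k||l|)^q\jb{ks-l\sigma}^{-a'}$. This part produces the kernel \eqref{e:K}, with the summable coefficients
\[
c_{kl}=C\,|k|^{2q+n+2}|\hat\phi_k|\,|l|^{-n-1}.
\]

Finally, $\cD_\sigma(k,k-l,kT-l\sigma)=|k|+|k-l|+|l|\le4|k||l|$. The substitution $u=T-s$ and \eqref{e:frozen} give
\[
\int_\sigma^T[\widetilde H](\sigma;k-l,ks-l\sigma)\dd s\le C(|k||l|)^q\,T^{-2\beta}.
\]
This part produces a kernel $\cK'$ with $\sup_\sigma\int_\sigma^T\cK'\dd s\le CT^{-2\beta}$.

For large $T$, Lemma \ref{l:echo} yields $\int_S^{s_1}\eta\le CT^{-4\beta}$, which improves \eqref{e:boot}. Thus $s_1=T-L$ and
\begin{equation}\label{e:mid}
\int_S^{T-L}\eta\dd s\le CT^{-4\beta}.
\end{equation}

\textbf{Step 3}: \textit{The Terminal Layer}. Let $s\ge T-L$. As long as $|W|\le5$, we have $[H]\le C$. So \eqref{e:Volt}, \eqref{e:HS} and \eqref{e:mid} give
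\[
\eta(s)\le CT^{-4\beta}+p\int_{T-L}^s\frac{\eta(\sigma)}{T-\sigma}\dd\sigma,\qquad p=C(1+L).
\]
By Gr\"onwall's inequality, $\eta(s)\le CT^{-4\beta}(T-s)^{-p}$. Choose
\[
\tau_0=T^{-c},\qquad 0<c<\min\Big\{\frac{\beta}{p+2},\ \frac1{n+b'+2}\Big\}.
\]
For $s\le T-\tau_0$ we get $\int_S^s\cE\le CT^{-4\beta}\tau_0^{-p}\le CT^{-3\beta}\tau_0^2$. For large $T$, the integral in \eqref{e:Wbd} therefore stays strictly below $\frac16$. By continuity these estimates hold up to $T-\tau_0$, and the second condition of \eqref{e:crit} is satisfied.

\textbf{Step 4}: \textit{Conclusion}. The first condition of \eqref{e:crit} holds with $M=C\|\phi\|_{C^1}$. For the third, note that the Fourier coefficients of $Z(S)_\sharp f_0$ are $H(S;k,kT)$. For $k\ne0$ they are at most $C|k|^{b'}/T$, by \eqref{e:HS}.

Convolve this measure with a product of Jackson kernels, that is, a nonnegative trigonometric polynomial of degree at most $K$, with mass one and second moment $O(K^{-2})$. This moves the measure by $O(1/K)$ in $\cW_2$. The result is within $CK^{n+b'}/T$ of $\mathrm{d}x$ in total variation. With $K=T^{1/(n+b'+2)}$ we obtain, for large $T$,
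\[
\cW_2\big(Z(S)_\sharp f_0,\mathrm{d}x\big)\le CK^{-1}+C(K^{n+b'}/T)^{1/2}\le CK^{-1}\le\tau_0 .
\]
Proposition \ref{p:crit} now applies, with $\gamma=C\kappa^c$ and $c<\frac13$. \qed

\section{Kernels of Short Range}\label{s:short}

The constants in Lemma \ref{l:echo} deteriorate as $\phi$ concentrates, since more and more modes interact. For smooth data we can do without that lemma. We show that the echoes amplify the source by at most a fixed power of $T$, whatever the kernel, while the source is smaller than every power of $1/T$.

\subsection{An Estimate Uniform in the Kernel}
Put $r_0=n+2$.

\begin{PROP}\label{p:unif}
Let $f_0$ be as in Theorem \ref{t:short}, and let $B\ge1$. There are $\kappa_0,C>0$, depending only on $f_0$ and $B$, such that the solution flocks with error $C\kappa^{1/3}$ whenever
\[
\kappa\le\kappa_0\qquad\text{and}\qquad\|\phi\|_{C^{r_0}}+\mu^{-1}\le\kappa^{-B}.
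\]
\end{PROP}

\begin{proof}
In this proof no constant depends on $\phi$. Take $S=T^{1/3}$ and $\tau_0=T^{-4B-1}$, so that $\gamma\le\kappa$ in Proposition \ref{p:crit}.

\textbf{Step 1}: \textit{Energy Estimate}. Let $h(s,z,w)$ be the density of the pair $(X-sW,W)$. It is smooth, and $H$ is its Fourier transform. It solves
\[
\partial_sh+\tau^{-1}(\nabla_w-s\nabla_z)\cdot(\mathcal Fh)=0,\qquad \mathcal F(s,z,w)=F(s,z+sw,w).
\]
The divergence $(\nabla_w-s\nabla_z)\cdot\mathcal F=-n\big(\psi(s,z+sw)-1\big)$ contains no derivative of $\psi$ or $J$. On $\T^n\times\{|w|\le6\}$, the Sobolev norms of order $r$ of both $\mathcal F$ and this divergence are therefore at most $C_r\cE_r$, where
\[
\cE_r(s)^2=\sum_{k\ne0}\big(\jb s|k|\big)^{2r}\,\hat\phi_k^2\,e_k(s)^2 .
\]
Let $r\ge r_0$ be an integer. The phase space has dimension $2n$, and $r>n+1$. So the standard commutator estimate for transport equations gives, as long as $|W|\le5$,
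\begin{equation}\label{e:energy}
\partial_s\|h\|_{W^{r,2}}\le C_r\,\frac{\jb s}{\tau}\,\cE_r\,\|h\|_{W^{r,2}} .
\end{equation}

We also have $\cE_r\le C_r\|h\|_{W^{r,2}}$. Indeed, $(|k|+|\xi|)^r[H](s;k,\xi)$ is bounded by the $L^1_w$ norms of the $k$-th Fourier coefficients in $z$ of the derivatives of $h$ of order at most $r$. By compact support in $w$, these are bounded by the $L^2_w$ norms. Now sum the squares and use $|\hat\phi_k|\le1$.

On $[0,S]$ we have $\int_0^S\jb s\tau^{-1}\dd s\le CT^{-1/3}$. For each $r$, and $T$ large depending on $r$, \eqref{e:energy} thus implies
\begin{equation}\label{e:early}
\sup_{[0,S]}\|h\|_{W^{r,2}}\le2\|f_0\|_{W^{r,2}},\qquad [H](S;m,\xi)\le C_r(1+|m|+|\xi|)^{-r}.
\end{equation}
Since $\cE\le C\cE_{r_0}$, the first condition of \eqref{e:crit} holds with $M=C(f_0)$. The nonzero Fourier modes of $Z(S)_\sharp f_0$ are at most $C_r(|k|T)^{-r}$. So its density is within $C_rT^{-r}$ of $1$, and the third condition holds once $r>8B+2$.

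\textbf{Step 2}: \textit{Polynomial Bound on the Echoes}. Let $s_1\le T-\tau_0$ be maximal such that
\begin{equation}\label{e:boot2}
\sup_{[S,s_1]}\|h\|_{W^{r_0,2}}\le4\|f_0\|_{W^{r_0,2}},\qquad \int_S^{s_1}\cE\dd s\le\tau_0^2 .
\end{equation}
On $[S,s_1]$ we then have $|W|\le5$ and $[H](\sigma;m,\xi)\le C(1+|m|+|\xi|)^{-r_0}$.

Put $\eta_0=\sum_{k\ne0}e_k$ and let $p\ge1$. Multiply \eqref{e:Volt} by $(T-s)^p$, sum over $k$, and integrate over $[S,s_1]$. With $y=(s-\sigma)/(T-\sigma)$, the coefficient of $(T-\sigma)^pe_l(\sigma)$ on the right is at most
\[
C\sum_{k\ne0}\int_\sigma^T(1-y)^p\Big(\frac1{T-\sigma}+|k|y\Big)\big(1+|k-l|+|ks-l\sigma|\big)^{-r_0}\dd s .
\]
For the first summand use $\int_0^1(1-y)^p\dd y\le1/p$. For the second use $y(1-y)^p\le1/p$ and
\[
|k|\int_\R\big(1+|k-l|+|ks-l\sigma|\big)^{-r_0}\dd s\le C\jb{k-l}^{1-r_0}.
\]
Since $r_0-1>n$, the coefficient is at most $C/p$. Fix $p$, depending only on $f_0$, so that it is at most $\frac12$. By \eqref{e:early},
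\[
\int_S^{s_1}(T-s)^p\eta_0\dd s\le2T^p\int_S^T\sum_{k\ne0}[H](S;k,ks)\dd s\le C_rT^{p+1-r/3}.
\]
Now $T-s\ge\tau_0$ and $\cE_{r_0}\le CT^{r_0}\|\phi\|_{C^{r_0}}\eta_0\le CT^{r_0+B}\eta_0$. Hence
\[
\int_S^{s_1}\Big(\frac{\jb s}{\tau}\,\cE_{r_0}+\tau_0^{-2}\,\cE\Big)\dd s\le C_rT^{p'-r/3},
\]
with $p'$ independent of $r$. Fix $r>\max\{3p',8B+2,r_0\}$ and take $T$ large. By \eqref{e:energy} and \eqref{e:early}, both inequalities in \eqref{e:boot2} are then strict. So $s_1=T-\tau_0$, and Proposition \ref{p:crit} applies.
\end{proof}

\subsection{Proof of Theorem \ref{t:short}}
The normalization $\int\phi\dd x=1$ gives
\[
\kappa=C\lambda R^n\le CR^\delta,\qquad \|\phi\|_{C^{r_0}}\le CR^{-n-r_0},\qquad \hat\phi_k=\hat\Phi(Rk)/\hat\Phi(0).
\]
Since $1-\hat\Phi(\xi)/\hat\Phi(0)\ge c\min\{1,|\xi|^2\}$, we have $\mu\ge cR^2$. For small $R$, Proposition \ref{p:unif} therefore applies with $B=1+(n+r_0)/\delta$.

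We turn to the density. If $G$ is a density on $\R^n$, its image under $y\mapsto y/\kappa \bmod 2\pi\Z^n$ has the density
\begin{equation}\label{e:Riemann}
z\mapsto(2\pi\kappa)^n\sum_{j\in\Z^n}G(\kappa z+2\pi\kappa j),
\end{equation}
which is a Riemann sum for $\int G$.

Fix $x$. By \eqref{e:F2}, the map $v\mapsto\kappa\barX(x,v)$ is within $C\kappa^{1/3}$ of the identity in $C^1(\{|v|\le3\})$. It is thus a diffeomorphism onto a set containing $\{|v|\le\frac52\}$. It carries $f_0(x,\cdot)$ to a continuous density $G_x$ that is supported in a fixed ball and satisfies $\|G_x-f_0(x,\cdot)\|_{L^\infty}\le C\kappa^{1/3}$. For $G=G_x$, the sum \eqref{e:Riemann} equals $\int f_0(x,v)\dd v+O(\kappa^{1/3})$, uniformly in $x$ and $z$. Integration in $x$ gives $\overline\rho=1+O(\kappa^{1/3})$. \qed

\section{Agents, Hydrodynamic Data, and Locked States}\label{s:appl}

\subsection{Proof of Theorem \ref{t:agents}}
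Let $f^N$ be the empirical measure of the initial data. It is enough to show that, with the stated probability, $f^N$ satisfies \eqref{e:H} with constant $A+2$ for all $\kappa\in[N^{\delta-1/2},1]$.

Decrease $a>1$ and increase $b$ so that $a(\frac12-\delta)\le\frac12(1-\delta)$ and $b\ge a+1$. Put $\epsilon=N^{(\delta-1)/2}$, so that $\kappa^a\ge\epsilon$. Since $1+\kappa|\xi|\ge\kappa\jb\xi$,
\[
(1+|m|+\kappa|\xi|)^b\jb\xi^{-a}\ge\epsilon\,\big(1+\kappa(|m|+|\xi|)\big).
\]
If $|m|+|\xi|\ge N$, the right side is at least $1$, and \eqref{e:H} is trivial. For the other frequencies it suffices that $|\hat f^N-\hat f_0|\le2\epsilon$.

This difference is $2$-Lipschitz in $\xi$, and $\epsilon\ge1/N$. So we only need the bound $\epsilon$ on a grid of $CN^{3n}$ points. By Hoeffding's inequality, that bound fails at any one point with probability at most $4e^{-N\epsilon^2/4}=4e^{-N^\delta/4}$. A union bound and Theorem \ref{t:main} finish the proof. \qed

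\subsection{Hydrodynamic Data}\label{ss:hydro}

\subsubsection{The Generic Set}
Let $\varphi$ be a smooth scalar function, with a critical point at which the Hessian has rank two. Choose linear coordinates $(y,z)\in\R^2\times\R^{n-2}$ centered there, with $z$ along the kernel of the Hessian. Solve $\nabla_y\varphi=0$ for $y=y(z)$, and call $\varphi(y(z),z)$ the \emph{reduced phase}.

We call a critical point \emph{bad} if its Hessian has rank at most one, or if it has rank two and all derivatives of the reduced phase of orders $1$ through $4$ vanish there. For $n\ge3$, let $\mathcal G$ be the set of $u_0$ with the following two properties:
\begin{itemize}
\item for every unit vector $\omega$, the function $\omega\cdot u_0$ has no bad critical point;
\item $\nabla u_0$ is transversal to the stratification of matrices by rank.
\end{itemize}

The second property holds on an open dense set, by Thom's transversality theorem \cite{GG}. It implies that $\det\nabla u_0\ne0$ almost everywhere.

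For the first, note that the bad $4$-jets of scalar functions form a closed semialgebraic set. A vanishing gradient imposes $n$ conditions, and rank at most one imposes $n(n-1)/2$ more. In the rank two case, the vanishing of the quadratic, cubic and quartic parts of the reduced phase imposes at least $3(n-2)$ more. For $n\ge3$ the codimension is thus at least $2n$.

Since $\omega$ ranges over a compact manifold of dimension $n-1$, the forbidden $4$-jets of $u_0$ form a closed semialgebraic set of codimension at least $n+1$. By the transversality theorem, an open dense set of maps avoids it. So $\mathcal G$ is open and dense.

\subsubsection{Proof of Theorem \ref{t:hydro}}
We first check that $f_0$ is dispersed. With $\xi=|\xi|\omega$,
\[
\hat f_0(m,\xi)=\int e^{-i|\xi|\,\omega\cdot u_0(x)}\big(e^{-im\cdot x}\rho_0(x)\big)\dd x ,
\]
and each $C^r$ norm of the amplitude is polynomial in $m$. By compactness, we may localize near one point of $\supp\rho_0$ and one direction $\omega$. We use the standard estimates for oscillatory integrals with parameters \cite[Chapter VIII]{Stein}.
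\begin{itemize}
\item If the point is not critical, integration by parts gives decay of every order. This is the only case when $\det\nabla u_0\ne0$ on $\supp\rho_0$.
\item If the Hessian has rank at least three, stationary phase in three variables gives $|\xi|^{-3/2}$.
\item If the rank is two, stationary phase in $y$ gives $|\xi|^{-1}$ times an oscillatory integral in $z$ with the reduced phase, up to an error $O(|\xi|^{-2})$. Some directional derivative of that phase, of order $3$ or $4$, is nonzero. Van der Corput's lemma gains a further factor $|\xi|^{-1/4}$.
\end{itemize}
Hence $f_0$ is dispersed with $a=\frac54$, and Theorem \ref{t:main} applies.

Let $\Psi_\kappa(x)=\kappa\barX(x,u_0(x))$, lifted to $\R^n$ over a fundamental domain. By \eqref{e:F2},
\[
\|\Psi_\kappa-(u_0-\baru)\|_{C^1}\le C\kappa^c .
\]
So $\Psi_\kappa$ is a local diffeomorphism wherever $|\det\nabla u_0|>C\kappa^c$. The mass starting in that set has an absolutely continuous image, which proves the bound on the singular part.

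For the convergence in total variation, recall that $\det\nabla u_0\ne0$ almost everywhere on $\supp\rho_0$. We can therefore approximate $\rho_0$ in $L^1$ by a finite sum of continuous functions $g$, each supported in a small ball on which $u_0$ is $C^1$-close to an invertible affine map. Push-forward does not increase total variation, so it suffices to treat one such $g$.

For small $\kappa$, the map $\Psi_\kappa$ is a diffeomorphism on the ball. The density of $(\Psi_\kappa)_\sharp(g\dd x)$ converges in $L^1$ to the continuous, compactly supported density $G$ of $(u_0-\baru)_\sharp(g\dd x)$. The Riemann sums \eqref{e:Riemann} for $G$ converge uniformly to $\int g\dd x$. Thus the image of $g\dd x$ under $\Psi_\kappa/\kappa$ tends in total variation to the uniform measure of the same mass. \qed

\subsection{Proof of Proposition \ref{p:locked}}
Let $\overline\phi(x_2)$ be the average of $\phi$ over all variables other than $x_2$. Choose $r\in(0,\frac12)$ and $c_0>0$ so that $\overline\phi\ge c_0$ on $[-4r,4r]$.

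Let $f_0=\frac12(f^++f^-)$, where $f^\pm$ are smooth probability densities on $\Omega_1$ that depend only on $(x_2,v)$ and have mean velocities $(\pm\frac12,0,\dots,0)$. Take $f^+$ supported in $|x_2|\le r$ and $f^-$ in $|x_2-\pi|\le r$. This datum is dispersed, so it aligns for small $\kappa$ by Theorem \ref{t:main}.

Now let $\kappa>2/(rc_0)$. As long as each group stays within $2r$ of its central plane, the two are at distance at least $\pi-4r>1$. They do not interact, so each conserves its momentum. Each also remains invariant under translations parallel to its plane. At a label where $V_2$ is maximal over its group,
\[
\dot V_2=\frac\kappa2\int\overline\phi(X_2-X_2')(V_2'-V_2)\dd f^\pm\le-\frac{\kappa c_0}{2}\,V_2 ,
\]
and the same argument applies to the minimum. Hence $|V_2|\le e^{-\kappa c_0t/2}$, and no agent moves in $x_2$ by more than $2/(\kappa c_0)<r$. By continuity the groups never meet, and their mean velocities remain distinct.

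If instead $f^\pm$ are carried by $\{v_2=0\}$, there is no motion in $x_2$ at all. Alignment then fails for every $\kappa$. \qed

\begin{thebibliography}{99}

\bibitem{BMM} J. Bedrossian, N. Masmoudi, C. Mouhot, \emph{Landau damping: paraproducts and Gevrey regularity}, Ann. PDE 2 (2016), Art. 4.

\bibitem{CCT} J. A. Carrillo, Y.-P. Choi, E. Tadmor, \emph{Lagrangian formulation and Eulerian closure in alignment dynamics}, arXiv:2604.10253.

\bibitem{CFRT} J. A. Carrillo, M. Fornasier, J. Rosado, G. Toscani, \emph{Asymptotic flocking dynamics for the kinetic Cucker--Smale model}, SIAM J. Math. Anal. 42 (2010), 218--236.

\bibitem{CLG} G. Chen, Z. Liu, L. Guo, \emph{The smallest possible interaction radius for flock synchronization}, SIAM J. Control Optim. 50 (2012), 1950--1970.

\bibitem{CS} F. Cucker, S. Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control 52 (2007), 852--862.

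\bibitem{DS} H. Dietert, R. Shvydkoy, \emph{On Cucker--Smale dynamical systems with degenerate communication}, Anal. Appl. 19 (2021), 551--573.

\bibitem{FR} E. Faou, F. Rousset, \emph{Landau damping in Sobolev spaces for the Vlasov-HMF model}, Arch. Ration. Mech. Anal. 219 (2016), 887--902.

\bibitem{FGG} B. Fernandez, D. G\'erard-Varet, G. Giacomin, \emph{Landau damping in the Kuramoto model}, Ann. Henri Poincar\'e 17 (2016), 1793--1823.

\bibitem{GG} M. Golubitsky, V. Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.

\bibitem{HL} S.-Y. Ha, J.-G. Liu, \emph{A simple proof of the Cucker--Smale flocking dynamics and mean-field limit}, Commun. Math. Sci. 7 (2009), 297--325.

\bibitem{HT} S.-Y. Ha, E. Tadmor, \emph{From particle to kinetic and hydrodynamic descriptions of flocking}, Kinet. Relat. Models 1 (2008), 415--435.

\bibitem{LLST} D. Lear, T. M. Leslie, R. Shvydkoy, E. Tadmor, \emph{Geometric structure of mass concentration sets for pressureless Euler alignment systems}, Adv. Math. 401 (2022), 108290.

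\bibitem{MPT} J. Morales, J. Peszek, E. Tadmor, \emph{Flocking with short-range interactions}, J. Stat. Phys. 176 (2019), 382--397.

\bibitem{MV} C. Mouhot, C. Villani, \emph{On Landau damping}, Acta Math. 207 (2011), 29--201.

\bibitem{RT} T. Rey, C. Tan, \emph{An exact rescaling velocity method for some kinetic flocking models}, SIAM J. Numer. Anal. 54 (2016), 641--664.

\bibitem{Shypo} R. Shvydkoy, \emph{Global hypocoercivity of kinetic Fokker--Planck-Alignment equations}, Kinet. Relat. Models 15 (2022), 213--237.

\bibitem{Sgen} R. Shvydkoy, \emph{Generic alignment conjecture for systems of Cucker--Smale type}, arXiv:2304.07860.

\bibitem{EA} R. Shvydkoy, \emph{Environmental averaging}, EMS Surv. Math. Sci. 11 (2024), 277--413.

\bibitem{ST} R. Shvydkoy, E. Tadmor, \emph{Topologically based fractional diffusion and emergent dynamics with short-range interactions}, SIAM J. Math. Anal. 52 (2020), 5792--5839.

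\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Tadmor} E. Tadmor, \emph{On the mathematics of swarming: emergent behavior in alignment dynamics}, Notices Amer. Math. Soc. 68 (2021), 493--503.

\end{thebibliography}

\end{document}
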